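\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\operatorname{E}}
\newcommand{\pr}{\operatorname{P}}
\newcommand{\size}[1]{\|#1\|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{criterion}{Drift criterion}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Stability of a greedy myopic polling system \\ by counting failed polls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits a queueing system on a circle in which a server polls random locations and
removes the nearest customer within a given radius. Leskel\"a and Unger proved that the system is
positive Harris recurrent, with a finite stationary mean population, when the arrival rate is below
the polling rate and the interpolling times have finite variance. We give a short proof of this
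theorem. By comparing the failed polls of the system with those of an initially empty copy, we show
that the number of customers has negative mean drift over a fixed number of steps. The argument
also yields geometric ergodicity for light-tailed interpolling times, and it applies to tori and
spheres of any dimension.
\end{abstract}

\section{Introduction}
\label{sec:Introduction}

This paper concerns the \emph{greedy polling server}, a queueing system in which customers appear
at random points of a circle and wait there. From time to time a server picks a random point and
looks for customers within distance $r$ of it. If it sees any, the nearest one leaves at once.
Otherwise the poll fails. Because customers may gather in clusters, polls can fail however large
the population is. A conjecture of Anantharam, recorded by Foss~\cite[Section 3.2]{foss2009},
asserts that for every $r>0$ the system is nevertheless stable when polls are more frequent than
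arrivals.

We know of two earlier proofs of the conjecture. Leskel\"a and Unger~\cite{leskela2012} noted that
the one-step drift of the population size can be positive at arbitrarily large configurations. They
therefore designed a quadratic energy functional with a triangular kernel, and bounded its drift by
means of an interpolation inequality for the Voronoi cells of the customers. Their main theorem
gives positive Harris recurrence, a finite stationary mean, and convergence in a weighted total
variation norm. Robert~\cite{robert2010} observed that the dynamics are monotone, constructed a
stationary solution by backward coupling in a space of possibly infinite configurations, and used
symmetry to exclude accumulation points. His method covers compact groups and stationary ergodic
input. Its conclusion is weaker, namely convergence in distribution to an almost surely finite
configuration.

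In this paper we prove the full main theorem of Leskel\"a and Unger using only the population size.
Run the system next to an initially empty copy with the same input. A large initial configuration
has many customers in some short arc, so for a long time no poll in that arc fails. In the copy a
positive fraction of the polls must fail, and by symmetry the arc receives its share of these
failures. Each of them brings the two population sizes closer by one. This gives a comparison
inequality (Lemma~\ref{the:Comparison}). Applying the inequality to the copy itself, we obtain a
negative drift over a fixed number of steps (Lemma~\ref{the:Drift}). These two lemmas replace the
energy functional, the Voronoi geometry, and the drift computation of~\cite{leskela2012}. They also
show that positive recurrence needs no second moment, and that the dimension plays no role.

The remaining ingredients are not new. The monotone coupling, and the idea of combining it with
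symmetry, are due to Robert. The small sets and the concluding use of the ergodic theorems of Meyn
and Tweedie~\cite{meyn1993} are as in~\cite{leskela2012}. Drift conditions over several steps are a
classical tool, see for instance~\cite{meyn1994}. All facts about the model are proved below, and
only general theorems of probability are quoted.

Section~\ref{sec:System} defines the population process and records its basic properties.
Section~\ref{sec:Stability} proves the main theorem and its converse.
Section~\ref{sec:Geometric} treats light-tailed interpolling times, and
Section~\ref{sec:Conclusions} contains closing remarks.

\section{System description}
\label{sec:System}

\subsection{Notation}

Let $S$ be a circle of circumference $\ell>0$ with the arc-length distance, and let $r>0$ be the
scan radius. We fix an integer $n>\ell/r$ and divide $S$ into $n$ congruent half-open arcs, called
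\emph{cells}. Two points of the same cell are at distance less than $r$.

A configuration is a finite counting measure $\zeta$ on $S$, and its number of customers is
$\size{\zeta}=\zeta(S)$. The space $M_+(S)$ of configurations carries its usual sigma-algebra. We
write $0$ for the empty configuration and $C_k=\{\zeta:\size{\zeta}\le k\}$ for the level sets.

\subsection{Population process at polling instants}

Customers arrive according to a Poisson process of rate $\lambda>0$. The interpolling times have a
common distribution $G$ with moments $s_j=\int s^j\,G(ds)$, and we assume that
$\rho=\lambda s_1$ is finite. Arrival locations and polling locations are uniform on $S$. The
arrival process, the interpolling times, and the locations are all independent.

Let $\eta_t$ be the configuration of the customers arriving during the $t$-th interpolling time,
and let $U_t$ be the $t$-th polling location. The independent and identically distributed pairs
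$(\eta_t,U_t)$ form the \emph{input}. The configuration $W_t$ just after poll $t$ is obtained as
follows. If $W_{t-1}+\eta_t$ has no customer at distance less than $r$ from $U_t$, the poll
\emph{fails} and $W_t=W_{t-1}+\eta_t$. Otherwise one customer is removed from the occupied location
nearest to $U_t$. A tie between two locations has probability zero, and we resolve it in the
anticlockwise direction. This defines the Markov chain $W$ studied in~\cite{leskela2012}. Its
transition kernel is denoted by $P$, and $\E_\zeta$ denotes expectation given $W_0=\zeta$.

Let $N_t=\size{\eta_1}+\dots+\size{\eta_t}$ count the arrivals, so that $\E N_t=\rho t$ and
$\E N_1^2=\lambda s_1+\lambda^2s_2$. If $F_t$ is the number of failures among the first $t$ polls,
then
\begin{equation}
 \label{eq:Balance}
 \size{W_t}=\size{W_0}+N_t-t+F_t.
\end{equation}

\subsection{Monotonicity}

Let $W^0$ be the process that starts empty and has the same input as $W$, and let $F^0_t$ count its
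failed polls. The next lemma is a case of Robert's monotonicity lemma~\cite{robert2010}.

\begin{lemma}
\label{the:Monotone}
Every poll that fails for $W$ also fails for $W^0$.
\end{lemma}
\begin{proof}
It suffices to check that arrivals and polls preserve the ordering $W^0\le W$ of measures. For
arrivals this is clear. A poll could only break the ordering at a location $x$ where $W$ loses a
customer and $W^0$ has one. But then $x$ is the server's first choice in the smaller configuration
as well, so $W^0$ also loses a customer at $x$.
\end{proof}

\subsection{Irreducibility and aperiodicity}

We use the terminology of~\cite{meyn1993}. The following observation is from~\cite{leskela2012}.

\begin{lemma}
\label{the:Small}
The chain $W$ is aperiodic and $\phi$-irreducible, where $\phi$ is the unit mass at the empty
configuration, and every level set $C_k$, $k\ge1$, is small.
\end{lemma}
\begin{proof}
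Let $q=\pr(N_1=0)=\int e^{-\lambda s}\,G(ds)>0$. In one step an empty system stays empty with
probability at least $q$. A nonempty system shrinks by one with probability at least $q/n$, since
it does so when nobody arrives and the poll lands in an occupied cell. Hence
$P^k(\zeta,\{0\})\ge(q/n)^k$ for all $\zeta\in C_k$. This gives irreducibility and smallness, and
$P(0,\{0\})>0$ gives aperiodicity.
\end{proof}

\section{Positive recurrence}
\label{sec:Stability}

This section proves the main results of Leskel\"a and
Unger~\cite[Sections 3.4 and 3.5]{leskela2012}, stated here as Theorems~\ref{the:Harris}
and~\ref{the:Instability}. Section~\ref{sec:Comparison} establishes the comparison inequality,
Section~\ref{sec:Drift} turns it into a drift bound, and Section~\ref{sec:Harris} deduces
stability. The converse is in Section~\ref{sec:Instability}.

\subsection{Comparison inequality}
\label{sec:Comparison}

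Denote by $u(t)=\E\size{W^0_t}$ the mean population of the initially empty system. Because
$\size{W_t^0}\le N_t$, we have $0\le u(t)\le\rho t$.

\begin{lemma}
\label{the:Comparison}
Assume that $\rho<1$, and let $\kappa=(1-\rho)/n^2$. Then for all $\zeta\in M_+(S)$ and $t\ge1$,
\begin{equation}
 \label{eq:Comparison}
 \E_\zeta\size{W_t}\le\size{\zeta}+u(t)-\kappa\min(\size{\zeta},t).
\end{equation}
\end{lemma}
\begin{proof}
Let $k=\lceil\min(\size{\zeta},t)/n\rceil\le t$, and fix a cell $I$ with $\zeta(I)\ge k$ by the
pigeonhole principle. A poll removes at most one customer, so $I$ is occupied in $W$ at each of the
first $k$ polls. Hence none of these polls that lands in $I$ fails for $W$.

Let $X$ be the number of polls among the first $k$ that land in $I$ and fail for $W^0$. By the
above and Lemma~\ref{the:Monotone}, $F_t\le F^0_t-X$. Applying~\eqref{eq:Balance} to both systems
gives
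\[
 \size{W_t}\le\size{\zeta}+\size{W^0_t}-X.
\]
The empty configuration, the service rule, and the law of the input are invariant under rotations,
so all cells receive the same mean number of the failed polls of $W^0$. Moreover,
$F^0_k\ge k-N_k$ by~\eqref{eq:Balance}. Therefore
\[
 \E X=\frac{\E F^0_k}{n}\ge\frac{(1-\rho)k}{n}\ge\kappa\min(\size{\zeta},t). \qedhere
\]
\end{proof}

\subsection{Mean drift with respect to population size}
\label{sec:Drift}

Inequality~\eqref{eq:Comparison} gives a negative drift as soon as $u(t)<\kappa t$ for a single
$t$. Such a time is supplied by the same inequality.

\begin{lemma}
\label{the:Drift}
Assume that $\rho<1$. Then there is an integer $T\ge1$ such that
\[
 \E_\zeta\size{W_T}\le\size{\zeta}-1 \qquad\text{whenever } \size{\zeta}\ge T.
\]
\end{lemma}
\begin{proof}
Apply the Markov property of $W^0$ at time $t$ and~\eqref{eq:Comparison} with $\zeta=W^0_t$.
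Because $\min(x,t)=x-(x-t)_+$ and $\size{W^0_t}\le N_t$, we get
\[
 u(2t)\le 2u(t)-\kappa\E\min(\size{W^0_t},t)\le(2-\kappa)u(t)+\kappa\E(N_t-t)_+.
\]
The last term is $o(t)$, since $N_t/t\to\rho<1$ in $L^1$ by the law of large numbers. Hence
$\gamma=\liminf_{t\to\infty}u(t)/t\in[0,\rho]$ satisfies
\[
 \gamma\le\liminf_{t\to\infty}\frac{u(2t)}{2t}\le\Bigl(1-\frac{\kappa}{2}\Bigr)\gamma,
\]
so $\gamma=0$. Choose $T$ with $u(T)\le\kappa T-1$, and use~\eqref{eq:Comparison} with $t=T$.
\end{proof}

\subsection{Positive Harris recurrence}
\label{sec:Harris}

We can now prove the main theorem.

\begin{theorem}
\label{the:Harris}
Let $r>0$ and $\ell>0$ be arbitrary, and assume that $\lambda s_1<1$ and $s_2<\infty$. Then $W$ is
positive Harris recurrent, its stationary distribution $\pi$ satisfies
$\int\size{\zeta}\,\pi(d\zeta)<\infty$, and for every $\zeta\in M_+(S)$,
\[
 \sup_{g:|g|\le1+\size{\cdot}}\left|\E_\zeta g(W_t)-\int g\,d\pi\right|\to0
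 \qquad\text{as } t\to\infty.
\]
\end{theorem}

We pass from Lemma~\ref{the:Drift} to the theorem through the textbook
criterion~\cite[Theorems 11.3.4 and 14.0.1]{meyn1993}.

\begin{criterion}
Let $P$ be the kernel of a $\phi$-irreducible aperiodic Markov chain. Suppose that
\begin{equation}
 \label{eq:Criterion}
 PV-V\le-f+b1_C,
\end{equation}
where $V\ge0$ and $f\ge1$ are finite measurable functions, $b<\infty$, and $C$ is a small set on
which $V$ is bounded. Then the chain is positive Harris recurrent, its stationary distribution
$\pi$ satisfies $\int f\,d\pi<\infty$, and $\sup_{|g|\le f}|P^tg(\zeta)-\int g\,d\pi|\to0$ for
every state $\zeta$.
\end{criterion}

\begin{proof}[Proof of Theorem~\ref{the:Harris}]
Take $T$ from Lemma~\ref{the:Drift}, and write $\Delta=\size{W_T}-\size{W_0}$ and $Z=N_T+T$. Then
$|\Delta|\le Z$, and $\E Z^2<\infty$ because $s_2<\infty$. Let $h(\zeta)=\size{\zeta}^2$, and
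define
\begin{equation}
 \label{eq:Telescope}
 V=h+Ph+\dots+P^{T-1}h, \qquad\text{so that}\qquad PV-V=P^Th-h.
\end{equation}
Both $V$ and $PV$ are bounded on each level set, because $P^th(\zeta)\le\E(\size{\zeta}+Z)^2$ for
$t\le T$. Fix an integer $k\ge\max(T,1+\E Z^2)$. For $\size{\zeta}>k$, Lemma~\ref{the:Drift} gives
\[
 PV(\zeta)-V(\zeta)=2\size{\zeta}\E_\zeta\Delta+\E_\zeta\Delta^2
 \le-2\size{\zeta}+\E Z^2\le-(1+\size{\zeta}).
\]
Thus~\eqref{eq:Criterion} holds with $f=1+\size{\cdot}$, $C=C_k$, and some finite $b$. The other
hypotheses of the criterion hold by Lemma~\ref{the:Small}.
\end{proof}

\begin{remark}
Taking $h(\zeta)=\size{\zeta}$ in~\eqref{eq:Telescope} gives~\eqref{eq:Criterion} with $f=1$ and
$C=C_T$, even when $s_2=\infty$. Hence $\lambda s_1<1$ alone implies positive Harris recurrence and
convergence in total variation.
\end{remark}

\begin{remark}
The circle may be replaced by a flat torus or a sphere of any dimension, where ties between
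distinct locations still have probability zero. Take as cells all open balls of radius $r/2$, and
let $p>0$ be their common normalized volume. Averaging over the center shows that some cell $I$ has
$\zeta(I)\ge p\size{\zeta}$. By symmetry, the mean measure of the failed polling locations of $W^0$
up to a given time is uniform, so $I$ carries a fraction $p$ of it. All proofs in this paper then
hold with $p$ in place of $1/n$.
\end{remark}

\subsection{Instability}
\label{sec:Instability}

The converse also follows by counting failed polls.

\begin{theorem}
\label{the:Instability}
For $\lambda s_1\ge1$, the chain $W$ is not positive recurrent. For $\lambda s_1>1$, we have
$\size{W_t}\to\infty$ almost surely from every initial state.
\end{theorem}
\begin{proof}
By~\eqref{eq:Balance}, $\size{W_t}\ge N_t-t$, so the second claim follows from the strong law of
large numbers. For the first, suppose that $W$ has a stationary distribution $\pi$. Then
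$\pi(\{0\})>0$ by Lemma~\ref{the:Small}, so the return time $\tau=\min\{t\ge1:W^0_t=0\}$ has finite
mean by Kac's formula. Equation~\eqref{eq:Balance} at time $\tau$ and Wald's identity give
$(1-\rho)\E\tau=\E F^0_\tau$. The right side is positive, because the first poll fails for $W^0$
when $N_1=0$. Hence $\rho<1$.
\end{proof}

\section{Geometric ergodicity}
\label{sec:Geometric}

Leskel\"a and Unger~\cite[Section 4]{leskela2012} also showed that light-tailed interpolling times
lead to geometric ergodicity and a light-tailed stationary population. Both properties follow from
Lemma~\ref{the:Drift} by the usual exponential transform
(compare~\cite[Theorem 16.3.1]{meyn1993}).

\begin{theorem}
\label{the:Geometric}
Assume that $\lambda s_1<1$ and $\int e^{\theta s}\,G(ds)<\infty$ for some $\theta>0$. Then there
are $\alpha,\beta>0$ and $c<\infty$ such that $\int e^{\beta\size{\zeta}}\,\pi(d\zeta)<\infty$ and,
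for every $\zeta\in M_+(S)$,
\begin{equation}
 \label{eq:Geometric}
 \sum_{t=0}^\infty e^{\alpha t}\sup_{g:|g|\le e^{\beta\size{\cdot}}}
 \left|\E_\zeta g(W_t)-\int g\,d\pi\right|\le c\,e^{\beta\size{\zeta}}.
\end{equation}
\end{theorem}
\begin{proof}
Keep $T$, $\Delta$, and $Z\ge1$ from the proof of Theorem~\ref{the:Harris}. Because
$\E e^{xN_1}=\int e^{\lambda s(e^x-1)}\,G(ds)$ is finite for small $x>0$, there is $\beta_0>0$ such
that $K=\E(Z^2e^{\beta_0Z})<\infty$. Let $\beta=\min(\beta_0,1/(2K))$. The inequality
$e^x\le1+x+x^2e^{|x|}$ and Lemma~\ref{the:Drift} show that
\[
 \E_\zeta e^{\beta\Delta}\le1-\beta+\beta^2K\le1-\beta/2
 \qquad\text{whenever } \size{\zeta}\ge T.
\]
Define $V$ by~\eqref{eq:Telescope} with $h(\zeta)=e^{\beta\size{\zeta}}$. Since $P^th\le Kh$ for
$t\le T$, we have $1\le h\le V\le TKh$ and
\[
 PV-V=P^Th-h\le-\frac{\beta}{2}h+Ke^{\beta T}1_{C_T}
 \le-\frac{\beta}{2TK}V+Ke^{\beta T}1_{C_T}.
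\]
For a $\phi$-irreducible aperiodic chain, an inequality $PV-V\le-\delta V+b1_C$ with finite
$V\ge1$, $\delta>0$, $b<\infty$, and $C$ small implies that $\int V\,d\pi<\infty$ and
\[
 \sum_{t=0}^\infty e^{\alpha t}\sup_{g:|g|\le V}\left|P^tg(\zeta)-\int g\,d\pi\right|\le RV(\zeta)
\]
for some $\alpha>0$, $R<\infty$, and all $\zeta$~\cite[Theorems 14.0.1 and 15.0.1]{meyn1993}. The
claims follow from Lemma~\ref{the:Small} and $h\le V\le TKh$.
\end{proof}

\begin{remark}
The counterpart of~\eqref{eq:Geometric} in~\cite{leskela2012} has the energy seminorm of that paper
in place of $\size{\cdot}$. The two are comparable up to constant factors on $M_+(S)$, so either
bound gives the other with different constants in the exponents on the two sides. We do not
rederive the seminorm version with equal constants.
\end{remark}

\section{Conclusions}
\label{sec:Conclusions}

The stability of the greedy polling server follows from three facts: the dynamics are monotone, the
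initially empty system is symmetric, and a poll close to a customer cannot fail. Together they give
the population size a negative drift over a fixed number of polls, from which recurrence, moment
bounds, and convergence follow by standard criteria. The energy functional of Leskel\"a and Unger
retains the advantage of a one-step bound with simple explicit constants, which we have not
attempted to match.

\begin{thebibliography}{9}

\bibitem{foss2009}
S.~Foss (2009).
\newblock Some open problems related to stability.
\newblock arXiv:0909.0462.

\bibitem{leskela2012}
L.~Leskel\"a and F.~Unger (2012).
\newblock Stability of a spatial polling system with greedy myopic service.
\newblock \emph{Annals of Operations Research}, 198(1):165--183. arXiv:0908.4585.

\bibitem{meyn1993}
S.~P. Meyn and R.~L. Tweedie (1993).
\newblock \emph{Markov Chains and Stochastic Stability}.
\newblock Springer.

\bibitem{meyn1994}
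S.~P. Meyn and R.~L. Tweedie (1994).
\newblock State-dependent criteria for convergence of Markov chains.
\newblock \emph{Annals of Applied Probability}, 4(1):149--168.

\bibitem{robert2010}
Ph.~Robert (2010).
\newblock The evolution of a spatial stochastic network.
\newblock \emph{Stochastic Processes and their Applications}, 120(7):1342--1363. arXiv:0908.3256.

\end{thebibliography}

\end{document}
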